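\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vm}{\mathbf m}
\newcommand{\vq}{\mathbf q}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vg}{\mathbf g}
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Stationary solutions for $\gamma>9/8$]{Stationary solutions to the stochastically forced compressible Navier--Stokes system for adiabatic exponents above $9/8$}
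\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional isentropic Navier--Stokes system driven by a multiplicative white noise has a stationary martingale solution whenever the adiabatic exponent satisfies $\gamma>9/8$. The previously known range was $\gamma>3/2$. The random force per unit mass need only have bounded continuous coefficients, and the energy of the solution has finite moments of all orders. The proof rests on a bound for the momentum in a negative Sobolev space whose square grows less than quadratically with the energy. This bound both excludes concentrations and forces states of high energy to dissipate.
\end{abstract}

\maketitle

\section{Introduction}

When a fluid is stirred at random for a long time, the relevant states are those whose statistics no longer change. In three dimensions uniqueness is not available, so one looks for solutions that are stationary as stochastic processes. For incompressible fluids such solutions were constructed by Flandoli and G\k{a}tarek \cite{FG}. We consider the compressible system
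\begin{align}
\mathrm d\vr+\Div(\vr\vu)\D t&=0,\label{i1}\\
\mathrm d(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+\nabla p(\vr)\big]\D t&=\Div\mathbb S(\nabla\vu)\D t+\sum_{k\ge1}\vr\,\vg_k(x,\vr,\vr\vu)\D W_k,\label{i2}\\
\mathbb S(\nabla\vu)&=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\I\Big)+\eta\Div\vu\,\I,\label{i3}
\end{align}
for the density $\vr$ and the velocity $\vu$. Here $\mu>0$, $\eta\ge0$ and $p(\vr)=a\vr^\gamma$ with $a>0$.

Martingale solutions of the initial value problem were obtained by Breit and Hofmanov\'a \cite{BH}, and stationary ones by Breit, Feireisl, Hofmanov\'a and Maslowski \cite{BFHM}. Both results require $\gamma>3/2$, which leaves out air ($\gamma=7/5$). Later work on the long-time behavior treats, for instance, one-dimensional isothermal flows \cite{CGT} and the hard-sphere pressure law \cite{BFH24}. To our knowledge, the range $\gamma>3/2$ has not been enlarged for the stochastic system \eqref{i1}--\eqref{i3}.

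The number $3/2$ comes from the deterministic theory of Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Two recent preprints go below it. Hong, Peng and Zhu \cite{HPZ} construct weak solutions on the torus for $\gamma>4/3$, adapting Serre's compensated integrability \cite{S} to viscous flows by optimal transport. Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in the whole space. Both concern the unforced initial value problem, with estimates controlled by the initial data.

Our goal is to construct stationary solutions for all $\gamma>9/8$, under the boundary conditions of \cite{BFHM}. As in \cite{LZ}, the central estimate places the momentum in $L^2_tW^{-s,2}_x$ with $s<1$. The use of such a bound as a compactness criterion is due to Liu and Zhang. So is the plan of deriving it from a determinant inequality that tolerates an $L^2$ stress, together with a count of time intervals. Our regularity exponent is theirs, and we claim no novelty for the number $9/8$. We give a self-contained proof of a periodic version, by an iteration over ellipsoids.

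Three further difficulties belong to the stationary stochastic problem. First, the test functions in the determinant inequality depend on the whole trajectory and are not adapted. We therefore integrate the noise along particle paths, which turns it into an additional stress. Second, a stationary solution has no initial datum to control its energy, and the estimates of \cite{BFHM} are based on $\gamma>3/2$. We show that the square of the momentum norm is bounded by a power $\beta<2$ of the energy $\mathcal E$. A state of high energy must then lose an amount of order $\mathcal E^{2-\beta}$ per unit time, while the noise supplies a bounded amount on average. Third, density oscillations have to be excluded by stationarity alone. Here we follow \cite{BFHM} and \cite{F}, with an effective viscous flux identity adapted to the low exponents.

One would like to have the result for every $\gamma>1$. We have neither proved nor disproved this, and the range $1<\gamma\le9/8$ remains open.

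The main result is stated in Section \ref{m}, and the approximate solutions are introduced in Section \ref{b}. Section \ref{r} contains the momentum estimate and Section \ref{g} the bounds that are uniform in time. The artificial pressure is removed in Section \ref{P}. A lemma from convex geometry is proved in the appendix.

\section{Mathematical framework}\label{m}

\subsection{Boundary conditions}
Let $\T=(\R/2\mathbb Z)^3$, and let $\mathsf R_i$ be the reflection that changes the sign of the $i$-th coordinate. As in \cite{BFHM}, the complete slip conditions on the boundary of the cube $[0,1]^3$ are expressed by working on $\T$ in the class
\begin{equation}\label{sym}
\vr(t,\mathsf R_ix)=\vr(t,x),\qquad \vu(t,\mathsf R_ix)=\mathsf R_i\vu(t,x),\qquad i=1,2,3.
\end{equation}
Such velocities have zero mean, so that
\begin{equation}\label{KP}
D:=\int_{\T}\mathbb S(\nabla\vu):\nabla\vu\D x\ge c\|\vu\|_{W^{1,2}}^2 .
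\end{equation}
The total mass is a given constant,
\begin{equation}\label{mass}
\int_{\T}\vr(t,x)\D x=M_0>0 .
\end{equation}

\subsection{Stochastic setting}
The $W_k$ are independent real Wiener processes. We regard $W=(W_k)$ as a continuous process in the space $\mathfrak U_0$ of sequences with norm $(\sum_k k^{-2}v_k^2)^{1/2}$. We assume that $\vg_k\in C(\T\times[0,\infty)\times\R^3;\R^3)$ and
\begin{equation}\label{noise}
\vg_k(\mathsf R_ix,\vr,\mathsf R_i\vq)=\mathsf R_i\vg_k(x,\vr,\vq),\qquad |\vg_k|\le\alpha_k,\qquad \sum_{k\ge1}\alpha_k^2=G<\infty .
\end{equation}

\subsection{Main result}
We write $\vm=\vr\vu$ and use the notions of solution from \cite{BFHM}.

\begin{Definition}\label{D1}
A \emph{weak martingale solution} consists of a stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions, an $(\mathfrak F_t)$-Wiener process $W$, and fields $\vr\ge0$, $\vu$ obeying \eqref{sym} and \eqref{mass}, such that:
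\begin{itemize}
\item $\vr$ and $\vm$ are adapted, with weakly continuous paths in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$ respectively;
\item for every $T$, the variables $\sup_{[0,T]}\|\vr\|_{L^\gamma}$, $\sup_{[0,T]}\|\vm\|_{L^{2\gamma/(\gamma+1)}}$ and $\int_0^T\|\vu\|^2_{W^{1,2}}\D t$ have a finite moment of some order larger than one;
\item equations \eqref{i1}--\eqref{i3}, tested with any smooth function of $x$, hold a.s.\ for all $t\ge0$ in the It\^o sense.
\end{itemize}
\end{Definition}

\begin{Definition}\label{D2}
The solution is \emph{stationary} if the law of $[\vr(\tau+\cdot),\vu(\tau+\cdot),W(\tau+\cdot)-W(\tau)]$ on $L^1_{\rm loc}([0,\infty);L^\gamma)\times L^1_{\rm loc}([0,\infty);W^{1,2})\times C([0,\infty);\mathfrak U_0)$ does not depend on $\tau\ge0$.
\end{Definition}

The solution is \emph{renormalized} if, a.s.\ in the sense of distributions,
\begin{equation}\label{ren}
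\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu
\end{equation}
for every $b\in C^1[0,\infty)$ with compactly supported derivative. It is \emph{dissipative} if the energy
\[
\mathcal E=\int_{\T}\Big[\frac{|\vm|^2}{2\vr}+P(\vr)\Big]\D x,\qquad P(\vr)=\frac a{\gamma-1}\vr^\gamma,
\]
satisfies, a.s.\ in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{EI}
\mathrm d\mathcal E+D\D t\le\frac12\sum_k\int_{\T}\vr|\vg_k|^2\D x\D t+\mathrm dM,\qquad M(t)=\sum_k\int_0^t\!\!\int_{\T}\vm\cdot\vg_k\D x\D W_k .
\end{equation}

\begin{Theorem}\label{main}
Let $M_0>0$ and $\gamma>\frac98$, and let the coefficients $\vg_k$ be continuous and satisfy \eqref{noise}. Then problem \eqref{i1}--\eqref{i3}, \eqref{sym}, \eqref{mass} has a stationary weak martingale solution, which is renormalized and dissipative. Moreover, for some $\theta>0$, all $n\in\mathbb N$ and all $s>11/(8\gamma+2)$,
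\begin{equation}\label{bounds}
\E\Big(\sup_{[0,1]}\mathcal E+\int_0^1\|\vu\|_{W^{1,2}}^2\D t\Big)^n+\E\int_0^1\Big(\|\vm\|_{W^{-s,2}}^2+\int_{\T}p(\vr)(1+\vr)^\theta\D x\Big)\D t<\infty .
\end{equation}
\end{Theorem}

\begin{Remark}
The main theorem of \cite{BFHM} assumes $\gamma>3/2$ and also $|\nabla_{\vr,\vq}\vg_k|\le\alpha_k$, and it provides moments of some order $n>1$. In our proof the condition $\gamma>9/8$ serves only to make a choice $s<1$ possible.
\end{Remark}

Below, $c$ and $C$ are positive constants that may depend on the data and on auxiliary exponents, but not on the approximation parameters.

\section{Basic approximation}\label{b}

\subsection{Approximate field equations}
Fix $\Gamma>\max\{9/2,\gamma\}$. For $\delta\in(0,1]$ put
\[
p_\delta(\vr)=a\vr^\gamma+\delta\vr^\Gamma,\qquad P_\delta(\vr)=P(\vr)+\frac\delta{\Gamma-1}\vr^\Gamma .
\]
By a cut-off and a mollification that respect the reflections, we find smooth compactly supported $\vg_k^\delta$ that satisfy \eqref{noise} with the same $\alpha_k$, vanish for $k>1/\delta$, and converge to $\vg_k$ locally uniformly. We use the following result \cite[Proposition 5.3]{BFHM}; the numbering is that of the arXiv version.

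\begin{Proposition}\label{approx}
Let $\delta>0$. Suppose that the coefficients have the symmetry in \eqref{noise}, and that they and their derivatives in $(\vr,\vq)$ are bounded by a square summable sequence. Then the problem with pressure $p_\delta$ has a stationary weak martingale solution, with $\Gamma$ in place of $\gamma$ in the function spaces. It is renormalized and satisfies \eqref{EI} with $P_\delta$ in place of $P$.
\end{Proposition}

\begin{Remark}
Although $\gamma>3/2$ is a standing hypothesis of \cite{BFHM}, Proposition \ref{approx} needs only $\gamma>1$. For fixed $\delta$ the density is controlled by $\delta\vr^\Gamma$. In Sections 3--5 of that paper the hypothesis appears only in the proof of Proposition 5.2, through the bound $\|\sqrt\vr\|_{L^3}^2\le C\|\vr\|_{L^\gamma}$. The constants there may depend on $\delta$, so the $L^\Gamma$ norm can be used instead. Compare \cite{BFH17}, where the existence theory is stated for pressure laws restricted only through their growth at infinity.
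\end{Remark}

We apply Proposition \ref{approx} with the coefficients $\vg_k^\delta$. Until Section \ref{P}, the symbols $\vr,\vu,\vm,\mathcal E,\vg_k$ refer to this approximate problem. By stationarity and weak continuity, the law of $[\vr(t),\vm(t)]$ is the same for all $t$.

\subsection{Basic energy estimates}
The energy is weakly lower semicontinuous. Hence \eqref{EI} shows that a.s., for a.e.\ $t_1$ and all $t_2\ge t_1$,
\begin{equation}\label{EI2}
\mathcal E(t_2)+\int_{t_1}^{t_2}D\D t\le\mathcal E(t_1)+\tfrac12GM_0(t_2-t_1)+M(t_2)-M(t_1).
\end{equation}
After a deterministic shift of the time origin, we may assume that $t_1=0$ is allowed a.s. Set
\[
\E_0=\E[\,\cdot\,|\mathfrak F_0],\qquad Z=1+\mathcal E(0),\qquad \mathcal D=\int_0^3D\D t,\qquad M^*=\sup_{[0,3]}|M| .
\]
Integrability questions for $\E_0$ are settled by restricting to the events $\{Z\le k\}$.

\begin{Lemma}\label{energy}
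For every $n\ge1$,
\[
\E_0(M^*)^n\le C_nZ^{n/2},\qquad \E_0\Big(\sup_{[0,3]}\mathcal E+\mathcal D\Big)^n\le C_nZ^n .
\]
\end{Lemma}

\begin{proof}
We have $\mathrm d\langle M\rangle\le G\|\vm\|_{L^1}^2\D t\le2GM_0\mathcal E\D t$. By \eqref{EI2}, $\sup\mathcal E+\mathcal D\le C(Z+M^*)$. The Burkholder--Davis--Gundy inequality gives $\E_0(M^*)^n\le C(Z^{n/2}+\E_0(M^*)^{n/2})$. Stopping $M$ at a large level and using Young's inequality, we obtain both claims.
\end{proof}

\section{Regularity of the momentum}\label{r}

The first two subsections are deterministic. We consider arbitrary fields $\vr>0$, $\vm$, $\vq$, a symmetric tensor $\A$, an antisymmetric tensor $\mathbb B$ and a tensor $\Sigma$ on $(0,3)\times\T$. We assume that, for some $c_0>0$ and $\Lambda\ge1$,
\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vq+\Div(\A+\mathbb B)=\Div\Sigma,\label{h1}\\
\A\ge c_0\Big(\frac{\vq\otimes\vq}\vr+(1+\vr^\gamma)\I\Big),\qquad |\vm|+|\mathbb B|\le c_0^{-1}\tr\A,\label{h2}\\
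\operatorname*{ess\,sup}_{t}\int_{\T}\tr\A\D x+\|\Sigma\|_{L^2((0,3)\times\T)}\le\Lambda .\label{h3}
\end{gather}
Constants may depend on $c_0$, but not on $\Lambda$. Let $\sigma$ be the smallest eigenvalue of $\A$. Then $\vr\le C\sigma$, and therefore
\begin{equation}\label{h4}
|\vq\cdot\xi|^2\le C\sigma\,\A\xi\cdot\xi\qquad\text{for all }\xi\in\R^3 .
\end{equation}

\subsection{A determinant estimate}

\begin{Proposition}\label{det}
Assume \eqref{h1}--\eqref{h3}, and let $r\le\frac12$ be dyadic. Let $\mathcal F$ be a nonempty family of pairs $(J,Q)$, where $J\subset[1,2]$ is a dyadic interval of length $r$ and $Q\subset[-1,1]^3$ is a dyadic cube of side $r$. Put $N=r^3\#\mathcal F$. Then, for every $\ep>0$,
\[
\sum_{(J,Q)\in\mathcal F}\int_J\!\int_Q\min\Big\{\Big(\frac{\det\A}N\Big)^{1/3},\frac\sigma r\Big\}\D x\D t\le C_\ep r^{-\ep}\Lambda .
\]
\end{Proposition}

\begin{proof}
Extend the fields periodically to $\R^3$. Let $\mathfrak n$ be the probability measure on $\R\times\R^3$ with density $(27Nr)^{-1}\sum_{\mathcal F}\mathbf 1_{J\times3Q}$. Dilations of cubes and ellipsoids are taken about their centers, and $|H|$ is the operator norm. With $c_*$ and $C_0$ from Lemma \ref{geo}, put
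\[
\kappa=r^{\ep/2},\qquad h_k=3(c_*\kappa)^k .
\]

\emph{Step 1: cells.} A cell of generation $k$ is a triple $\mathfrak c=(I,B,H)$. Here $H\ge\I$ is a symmetric matrix, $B=\{x:H(x-x_0)\cdot(x-x_0)\le h_k\}$ is an ellipsoid, and $I\subset[1,2]$ is a dyadic interval whose length is the largest dyadic number not exceeding $\max\{r,1/|H|\}$. We require
\begin{equation}\label{adm}
\mathfrak n(I\times2B)\le C_0(h_k^3\det H)^{1/2}.
\end{equation}
Note that $(h_k^3\det H)^{1/2}$ is a fixed multiple of $|B|\det H$. Generation $0$ consists of the single cell with $I=[1,2]$, $H=\I$ and $x_0=0$. Its ball contains $[-1,1]^3$.

A cell is \emph{terminal} if $|H|\ge1/r$ or $h_k\le r^2/4$. The number of generations is therefore bounded in terms of $\ep$ alone, and we allow constants to depend on $k$.

Let $\mathfrak c$ be non-terminal, so that $\frac12\le|I||H|\le1$. Use the coordinates $y=h_k^{-1/2}H^{1/2}(x-x_0)$, in which $B$ is the unit ball. Let $\mathfrak m$ be the image in these coordinates of the measure
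\[
(h_k^3\det H)^{-1/2}\,\mathfrak n\big(I\times(\,\cdot\,\cap2B)\big).
\]
Its mass is at most $C_0$. Lemma \ref{geo} provides $R\le C$, a function $\psi$, matrices $K_j$ and ellipsoids $E_j$.

The children of $\mathfrak c$ are the triples $(I',B_j,H_j)$, where $B_j$ is $E_j$ written in the variable $x$, $H_j=H^{1/2}K_jH^{1/2}\ge H$, and $I'$ runs through the dyadic subintervals of $I$ of the length prescribed by $H_j$. By part (iii) of the lemma, they are cells of generation $k+1$. The sets $I'\times B_j$ cover $I\times B$. By part (i), $h_{k+1}|H_j|\le Ch_k|H|$. Hence every cell satisfies
\begin{equation}\label{slope}
h_k|H|\le C .
\end{equation}

Let $I^{(k)}$ be the open $2^{-k}|I|$-neighborhood of $I$. For a cell of generation $k$ put
\[
\mathcal A(\mathfrak c)=\int_{I^{(k)}}\!\int_{2B}\A:H\D x\D t .
\]
By part (ii) and induction, the sets $I^{(k)}\times2B$ of one generation have bounded overlap and lie in a fixed bounded subset of $(0,3)\times\R^3$.

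\emph{Step 2: passing to the next generation.} We claim that for non-terminal $\mathfrak c$
\begin{equation}\label{step}
\sum_{\text{children }\mathfrak c'}\mathcal A(\mathfrak c')\le C\mathcal A(\mathfrak c)+C\kappa^{-2}\,\mathfrak n(I\times2B)^{1/2}\|\Sigma\|_{L^2(I^{(k)}\times2B)} .
\end{equation}
By part (ii), the left-hand side is at most
\begin{equation}\label{child}
C\int_{I^{(k+1)}}\!\int_{\frac32B}\A:\big(H+H^{1/2}\nabla_y^2\psi\,H^{1/2}\big)\D x\D t .
\end{equation}
If $R^2\le\kappa$, then $\nabla_y^2\psi\le\I$ and \eqref{step} follows.

Suppose that $R^2>\kappa$. Take cut-off functions with values in $[0,1]$: a function $\zeta(y)$ supported in $\{|y|<2\}$ and equal to one for $|y|\le\frac32$, and a function $\chi(t)$ supported in $I^{(k)}$ and equal to one on $I^{(k+1)}$, with $|\chi'|\le C|H|$. Put $\Phi=h_k\zeta\,(\psi-\psi(0))$. Part (i) gives
\[
\nabla^2\Phi\ge\zeta H^{1/2}\nabla_y^2\psi\,H^{1/2}-CH,\qquad |\nabla^2\Phi|\le C\kappa^{-1}|H|,\qquad \nabla\Phi\otimes\nabla\Phi\le Ch_kH .
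\]
Test the second equation in \eqref{h1} with $\chi\nabla\Phi$. The antisymmetric tensor drops out, and
\[
\iint\chi\,\A:\nabla^2\Phi=-\iint\chi'\,\vq\cdot\nabla\Phi+\iint\chi\,\Sigma:\nabla^2\Phi .
\]
Since $\sigma|H|\le\A:H$, relations \eqref{h4} and \eqref{slope} yield
\[
|\chi'\,\vq\cdot\nabla\Phi|\le C|H|\,(\sigma h_k\,\A:H)^{1/2}\le C(h_k|H|)^{1/2}\A:H\le C\,\A:H .
\]
For the last integral, note that $\mathfrak m$ has mass at least $c\kappa^{3/2}$ and that $|H|\le\det H$. Hence
\[
|H|^2|I||B|\le|B|\det H\le C\kappa^{-3/2}\mathfrak n(I\times2B).
\]
By the Cauchy--Schwarz inequality, the integral containing $\Sigma$ is bounded by the last term of \eqref{step}. Together with \eqref{child}, this proves \eqref{step}.

\emph{Step 3: conclusion.} Sum \eqref{step} over one generation, using the Cauchy--Schwarz inequality and the bounded overlap. The error terms add up to at most $C\kappa^{-2}\Lambda$. By induction,
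\[
\sum_{\text{all cells}}\mathcal A(\mathfrak c)\le C_\ep r^{-\ep}\Lambda .
\]
Let $(J,Q)\in\mathcal F$. Almost every $(t,x)\in J\times Q$ lies in $I\times B$ for a terminal cell with $J\subset I$. If $|H|\ge1/r$, then $\A:H\ge\sigma/r$. Otherwise $B$ has diameter at most $r$, so $B\subset3Q$ and $\mathfrak n(I\times2B)\ge|B|/(27N)$. Then \eqref{adm} gives $\det H\ge c/N$, and
\[
\A:H\ge3(\det\A\det H)^{1/3}\ge c(\det\A/N)^{1/3}.
\]
The proposition follows.
\end{proof}

\subsection{Deterministic estimate of the momentum}
Put $\omega_r(x)=(8\pi r^3)^{-1}e^{-|x|/r}$. From now on
\begin{equation}\label{exp}
s>\frac{11}{8\gamma+2},\qquad \beta>\frac{4\gamma+6}{4\gamma+1}.
\end{equation}

\begin{Proposition}\label{detmom}
Assume \eqref{h1}--\eqref{h3}. Then, for all dyadic $r\le\frac12$,
\[
\int_1^2\big\|\omega_r*[\vr,\vq]\big\|_{L^2}^2\D t\le C\Lambda^\beta r^{-2s}.
\]
\end{Proposition}

\begin{proof}
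Replace all fields by their convolutions with $\omega_r$. By Jensen's inequality, \eqref{h1}--\eqref{h3} remain true. Let $\mathbf V=[\vr,\vq]$ and $e=\tr\A$ refer to the mollified fields, and let $f$ be $\omega_r*|\Sigma|$, formed with the original $\Sigma$. Since $|\nabla\omega_r|\le\omega_r/r$,
\begin{equation}\label{pt}
|\mathbf V|+r|\partial_t\mathbf V|\le C(e+f),\qquad e\le C\Lambda r^{-3},\qquad |\mathbf V|^2\le C\vr e\le C\Lambda^{1+1/\gamma}r^{-6}.
\end{equation}
Moreover, $f$ and the quadratic form $\A$ vary by at most a constant factor over a cube of side $r$.

Fix $z\in[0,r)^3$. For a dyadic cube $Q$ of side $r$, let $x_Q$ be its lowest corner translated by $z$. Write $\mathbf V^\sharp(t,x)=\mathbf V(t,x_Q)$ for $x\in Q$, and define $e^\sharp$, $f^\sharp$ likewise. Let $O_\lambda\subset[1,2]\times\T$ be the set where $|\mathbf V^\sharp|>\lambda$. Choose $\lambda$ so that
\[
X:=\lambda^2v\ge\tfrac12\sup_{\lambda'}\lambda'^2|O_{\lambda'}|,\qquad v:=|O_\lambda| .
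\]
In particular $|O_{\lambda/2}|\le8v$. If $v<r^6$, then \eqref{pt} gives $X\le C\Lambda^{1+1/\gamma}$.

Suppose that $v\ge r^6$, so that $v^{1/2}\le v/r^3$. By \eqref{h3} and \eqref{pt},
\begin{equation}\label{ebar}
\iint_{O_{\lambda/2}}(e^\sharp+f^\sharp)\le\tfrac12\bar e\,v,\qquad \bar e:=\frac{C\Lambda}{\max\{v,r^3\}} .
\end{equation}
Let $\mathcal F$ consist of the pairs $(J,Q)$ for which $J\times Q$ meets $O_\lambda$. For such a pair, apply the inequality $\sup_JF\le\int_J(r^{-1}F+|F'|)\D t$ to $F=(|\mathbf V(\cdot,x_Q)|-\lambda/2)_+$. Summing over $\mathcal F$ and using \eqref{pt} and \eqref{ebar}, we get
\[
N\le\frac{C\bar e\,v}{r\lambda}.
\]
By \eqref{ebar}, $e^\sharp\le\bar e$ on at least half of $O_\lambda$. There $\vr(t,x_Q)\ge c\lambda^2/e^\sharp$. Using $\sigma\ge c_0\vr^\gamma$ and $\det\A\ge\frac13e\sigma^2$, we find on this half that
\[
\sigma\ge c\lambda^{2\gamma}\bar e^{-\gamma},\qquad \det\A\ge c\lambda^{4\gamma}\bar e^{\,1-2\gamma}.
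\]
Proposition \ref{det} shows that at least one of the inequalities
\[
v^2r\lambda^{4\gamma+1}\le C\Lambda^3r^{-3\ep}\bar e^{\,2\gamma},\qquad v\lambda^{2\gamma}\le C\Lambda r^{1-\ep}\bar e^{\,\gamma}
\]
holds. They imply, respectively,
\begin{align*}
X^{(4\gamma+1)/2}&\le C\Lambda^3r^{-1-3\ep}\bar e^{\,2\gamma}v^{2\gamma-3/2}\le C\Lambda^{2\gamma+3}r^{-11/2-3\ep},\\
X^\gamma&\le C\Lambda r^{1-\ep}\bar e^{\,\gamma}v^{\gamma-1}\le C\Lambda^{\gamma+1}r^{-2-\ep}.
\end{align*}
For $\gamma>1$ the second bound is the stronger one, so in all cases
\[
X\le C\Lambda^{\frac{4\gamma+6}{4\gamma+1}}\,r^{-\frac{11}{4\gamma+1}-2\ep}.
\]
By the pointwise bound in \eqref{pt}, $\iint|\mathbf V^\sharp|^2\le C+CX\log(2\Lambda/r)$. It remains to choose $\ep$ small and to average over $z$.
\end{proof}

\subsection{The effect of the noise}
We return to the approximate stationary solution.

\begin{Proposition}\label{stomom}
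Under condition \eqref{exp},
\[
\E_0\int_1^2\|\vm\|_{W^{-s,2}}^2\D t\le CZ^\beta .
\]
\end{Proposition}

\begin{proof}
Let the subscript $\ell>0$ denote convolution with the periodic heat kernel at time $\ell$. Then $\vr_\ell>0$, and $\vv=\vm_\ell/\vr_\ell$ is adapted, continuous in $t$ and smooth in $x$. Its flow $\mathbf X(t,y)$ transports $\vr_\ell(0)$ to $\vr_\ell(t)$. Define $\vw$, in a jointly measurable version, by
\[
\vw(t,\mathbf X(t,y))=\sum_k\int_0^t\frac{(\vr\vg_k)_\ell}{\vr_\ell}(\tau,\mathbf X(\tau,y))\D W_k(\tau).
\]
The integrands are bounded by $\alpha_k$. Hence, for each $n$, all conditional moments of
\[
\mathcal W=\int_{\T}\vr_\ell(0,y)\sup_{t\le3}\big(1+|\vw(t,\mathbf X(t,y))|\big)^n\D y
\]
are bounded by deterministic constants independent of $\ell$ and $\delta$. We fix $n$ large below.

Apply It\^o's product rule to $\vw(t,\mathbf X)\cdot\boldsymbol\varphi(\mathbf X)$, with $\boldsymbol\varphi$ smooth, and integrate against $\vr_\ell(0,y)\D y$. The stochastic Fubini theorem gives
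\[
\mathrm d(\vr_\ell\vw)+\Div(\vr_\ell\vw\otimes\vv)\D t=\sum_k(\vr\vg_k)_\ell\D W_k .
\]
Thus $\vq=\vr_\ell(\vv-\vw)$ satisfies, a.s.\ in the sense of distributions, an equation without stochastic integral:
\[
\partial_t\vq+\Div\big[(\vr\vu\otimes\vu)_\ell-\vr_\ell\vw\otimes\vv+p_\delta(\vr)_\ell\I\big]=\Div\mathbb S_\ell .
\]
Distinguishing the cases $|\vw|^2\le\frac a2\vr_\ell^{\gamma-1}$ and $|\vw|^2>\frac a2\vr_\ell^{\gamma-1}$, we find
\[
\vr_\ell|\vw|^2\le\tfrac a2\vr_\ell^\gamma+g,\qquad g:=C\vr_\ell^{1/2}|\vw|^{2+\frac1{\gamma-1}} .
\]
If $n\ge4+2/(\gamma-1)$, then $\sup_t\|g\|_{L^2}^2\le C\mathcal W$. Put
\[
\A=(\vr\vu\otimes\vu)_\ell-\tfrac12\vr_\ell(\vw\otimes\vv+\vv\otimes\vw)+\big(p_\delta(\vr)_\ell+g+1\big)\I,\qquad \Sigma=\mathbb S_\ell+g\I,
\]
and let $\mathbb B$ be the antisymmetric part of $-\vr_\ell\vw\otimes\vv$. By Jensen's inequality, $(\vr\vu\otimes\vu)_\ell\ge\vr_\ell\vv\otimes\vv$ and $p_\delta(\vr)_\ell\ge a\vr_\ell^\gamma$. Therefore
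\[
\A\ge\tfrac12\vr_\ell\big[(\vv-\vw)\otimes(\vv-\vw)+\vv\otimes\vv+\vw\otimes\vw\big]+\big(1+\tfrac a2\vr_\ell^\gamma\big)\I .
\]
So \eqref{h1}--\eqref{h3} hold pathwise for $\vr_\ell,\vm_\ell,\vq$, with a deterministic $c_0$ and
\[
\Lambda=C\Big(1+\sup_{[0,3]}\mathcal E+\mathcal D+\mathcal W\Big).
\]

Choose $s'<s$ satisfying \eqref{exp}, then $0<\ep<s-s'$, and finally $n$ so large that $\ep(n-1)\ge3/2$. Splitting according to whether $|\vw|\le r^{-\ep}$, we get
\[
\|\omega_r*(\vr_\ell\vw)\|_{L^2}\le r^{-\ep}\|\omega_r*\vr_\ell\|_{L^2}+Cr^{-3/2}r^{\ep(n-1)}\mathcal W .
\]
Since $\vm_\ell=\vq+\vr_\ell\vw$, Proposition \ref{detmom} yields
\[
\int_1^2\|\omega_r*\vm_\ell\|_{L^2}^2\D t\le C\big(\Lambda^\beta r^{-2s'-2\ep}+\mathcal W^2\big).
\]
The Fourier transform of $\omega_r$ is $(1+r^2|\xi|^2)^{-2}$. Hence $\|\vm_\ell\|^2_{W^{-s,2}}\le C\sum_rr^{2s}\|\omega_r*\vm_\ell\|_{L^2}^2$, where the sum runs over dyadic $r\le\frac12$. We sum, apply $\E_0$ and Lemma \ref{energy}, and let $\ell\to0$ by Fatou's lemma.
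\end{proof}

\section{Global-in-time estimates}\label{g}

As $\gamma>9/8$, we may fix $s<1$ and $\beta<2$ in \eqref{exp}. We also fix $\theta>0$ with $\alpha:=1-s-3\theta>0$, and $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. Put
\[
\nu=\tfrac43\mu+\eta,\qquad F=p_\delta(\vr)-\nu\Div\vu,\qquad \mathcal R=Z^{1/2}+Z^{\beta/2}(\E_0\mathcal D)^{1/2}.
\]
By Proposition \ref{stomom} and \eqref{KP},
\begin{equation}\label{mu}
\E_0\int_1^2\|\vm\|_{W^{-s,2}}\|\vu\|_{W^{1,2}}\D t\le C\mathcal R .
\end{equation}
Let $\Pi_j$, $j\ge0$, be smooth Littlewood--Paley projections, whose sum is the identity on functions of zero mean. Let $T_k(z)=kT(z/k)$, where $T$ is smooth, concave, equal to $z$ on $[0,1]$ and equal to $2$ on $[3,\infty)$.

\subsection{Effective viscous flux and pressure}

\begin{Lemma}\label{flux}
Let $b$ be as in \eqref{ren}, and suppose that $\|b(\vr)\|_{L^{1/\theta}}+\|\vr b'(\vr)\|_{L^{1/\theta}}\le C_b$ for a deterministic constant $C_b$. Then
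\[
\Big|\E_0\int\chi\int_{\T}F\,\Pi_jb(\vr)\D x\D t\Big|\le CC_b2^{-\alpha j}\mathcal R .
\]
\end{Lemma}

\begin{proof}
Write $b=b(\vr)$. The field $\boldsymbol\phi=\nabla\Delta^{-1}\Pi_jb$ is a trigonometric polynomial with bounded adapted coefficients, which are absolutely continuous by \eqref{ren}. Apply the product rule to $\chi\int\vm\cdot\boldsymbol\phi\D x$. The stochastic integral has zero conditional mean, and the viscous term equals $\nu\int\Div\vu\,\Pi_jb\D x$. Thus the quantity to be estimated is
\[
-\E_0\iint\vm\cdot\big(\chi'\boldsymbol\phi+\chi\mathbf c+\chi\mathbf d\big)\D x\D t,
\]
where
\[
\mathbf c(x)=\int_{\R^3}\mathbb L_j(x-y)\big(\vu(x)-\vu(y)\big)b(y)\D y,\qquad \mathbf d=\nabla\Delta^{-1}\Pi_j\big[(b-\vr b')\Div\vu\big].
\]
Here $\mathbb L_j(x)=2^{3j}\mathbb L(2^jx)$, with $\mathbb L$ in the Schwartz class, is the kernel of $\nabla^2\Delta^{-1}\Pi_j$.

Let $1/q=1/2+\theta$. From $\|\vu-\vu(\cdot-z)\|_{L^2}\le|z|\|\nabla\vu\|_{L^2}$ and the inequalities of Minkowski and H\"older,
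\[
2^j\|\mathbf c\|_{L^q}+\|\nabla\mathbf c\|_{L^q}\le CC_b\|\nabla\vu\|_{L^2},
\]
and the same bound holds for $\mathbf d$. Bernstein's inequality gives
\[
\|\Pi_l\mathbf c\|_{L^2}+\|\Pi_l\mathbf d\|_{L^2}\le CC_b2^{3\theta l}\min\{2^{-j},2^{-l}\}\|\nabla\vu\|_{L^2}.
\]
Hence $\|\mathbf c\|_{W^{s,2}}+\|\mathbf d\|_{W^{s,2}}\le CC_b2^{-\alpha j}\|\nabla\vu\|_{L^2}$, and \eqref{mu} applies. Finally, $\|\boldsymbol\phi\|_{L^\infty}\le CC_b2^{-(1-3\theta)j}$ and $\E_0\|\vm\|_{L^1}\le CZ^{1/2}$.
\end{proof}

\begin{Proposition}\label{press}
We have
\[
\E_0\int\chi\Big(\mathcal E+\int_{\T}p_\delta(\vr)(1+\vr)^\theta\D x\Big)\D t\le C\mathcal R .
\]
\end{Proposition}

\begin{proof}
The kinetic energy equals $\frac12\int\vm\cdot\vu\D x$ and is controlled by \eqref{mu}. Apply Lemma \ref{flux} to $b=(1+T_k)^\theta$. Since $zT_k'\le T_k\le z$, the mass constraint provides a constant $C_b$ independent of $k$. Summation over $j$ bounds the pairing of $F$ with $b(\vr)$ minus its mean. This mean and $\|b(\vr)\|_{L^2}$ are bounded, so
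\[
\E_0\int\chi\int_{\T}p_\delta(\vr)\big(b(\vr)-C_1\big)\D x\D t\le C\mathcal R .
\]
For large $k$ we have $p_\delta\,(b-C_1)\ge\frac12p_\delta b-C$, uniformly in $\delta\le1$. Let $k\to\infty$, and note that $P_\delta\le Cp_\delta$.
\end{proof}

\subsection{Moments of the energy}

\begin{Proposition}\label{mom}
For every $n$ we have $\E Z^n\le C_n$. Consequently, \eqref{bounds} holds for the approximate solutions, with $p_\delta$ in place of $p$, uniformly in $\delta$ and on every unit time interval.
\end{Proposition}

\begin{proof}
Put
\[
Z'=1+\mathcal E(3),\qquad Y=Z+\tfrac32GM_0+M(3),\qquad L=Y-Z' .
\]
By \eqref{EI2}, $L\ge\mathcal D\ge0$. Let $d=\E_0L$, so that $\E_0Z'\ge Z-d$. Using \eqref{EI2} with $t_2=3$ and averaging over $t_1$, we get $Z'\le\int\chi\mathcal E\D t+C+2M^*$. Proposition \ref{press} and Lemma \ref{energy} now give
\[
Z\le d+C\big(Z^{1/2}+Z^{\beta/2}d^{1/2}\big).
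\]
Since $1<\beta<2$, it follows that
\begin{equation}\label{loss}
d\ge cZ^{2-\beta}-C .
\end{equation}

Let $n\in\mathbb N$. As $1\le Z'\le Y$, we have $(Z')^n\le Y^n-Y^{n-1}L$. The binomial formula, $\E_0M(3)=0$ and Lemma \ref{energy} give $\E_0Y^n\le Z^n+C_nZ^{n-1}$. The event $\{Y<Z/2\}$ has conditional probability at most $C/Z$, and $L\le Z/2$ on it. Hence $\E_0[Y^{n-1}L]\ge(Z/2)^{n-1}(d-C)$. With \eqref{loss} and Young's inequality,
\[
\E_0(Z')^n\le Z^n-\Psi,\qquad \Psi:=c_nZ^{n+1-\beta}-C_n .
\]

This is a drift condition of Foster--Lyapunov type, cf.\ \cite{MT}, and we conclude by truncation. The variables $Z$ and $Z'$ have the same law. By Jensen's inequality, for every $k$,
\[
\E\big[Z^n\wedge k-(Z^n-\Psi)\wedge k\big]\le0 .
\]
The integrand is at least $-C_n$ and tends to $\Psi$ as $k\to\infty$. Fatou's lemma gives $\E\Psi\le0$. Thus all moments of $Z$ are bounded uniformly in $\delta$. The remaining claims follow from Lemma \ref{energy}, Propositions \ref{stomom} and \ref{press}, and stationarity.
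\end{proof}

Taking expectations in Lemma \ref{flux} and using stationarity, we also obtain
\begin{equation}\label{flux2}
\Big|\E\int_{\T}F\,\Pi_jT_k(\vr)\D x\Big|\le C_k2^{-\alpha j}\qquad\text{for a.e. }t>0 .
\end{equation}

\section{Vanishing artificial pressure limit}\label{P}

We restore the index $\delta$ and let $\delta\to0$ along a sequence, passing to subsequences without comment.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: stochastic compactness.} By Proposition \ref{mom}, the processes $\vr_\delta$, $\vm_\delta$ and $T_k(\vr_\delta)$ are bounded in probability in $L^\infty_{\rm loc}([0,\infty);L^1)$. By the equations and Kolmogorov's criterion, they are also bounded in probability in $C^{1/3}_{\rm loc}([0,\infty);W^{-3,2})$. Their laws are therefore tight on $C([0,\infty);W^{-3,2})$. The laws of $\mathbf U_\delta(t)=\int_0^t\vu_\delta\D\tau$ are tight on $C([0,\infty);L^2)$.

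By Skorokhod's theorem we may assume, on a new probability space, that these processes (for all $k\in\mathbb N$) and the Wiener processes $W_\delta$ converge a.s. We denote the limits by $\vr$, $\vm$, $\Ov{T_k}$, $\mathbf U$ and $W$. As usual, cf.\ \cite{BH}, the new variables satisfy the same equations and estimates.

Fix $T>0$ and put $\mathcal Q=\Omega\times(0,T)\times\T$. We write $\langle f\rangle$ for the integral of $f$ over $\mathcal Q$ and $\|f\|_q$ for the norm in $L^q(\mathcal Q)$. With $\vu=\partial_t\mathbf U$, the uniform bounds give
\begin{gather*}
\vu_\delta\rightharpoonup\vu\ \text{ in }L^2(\Omega\times(0,T);W^{1,2}),\qquad T_k(\vr_\delta)\to\Ov{T_k}\ \text{ in }L^2(\Omega\times(0,T);W^{-1,2}),\\
\vr_\delta\rightharpoonup\vr\ \text{ in }L^{\gamma+\theta}(\mathcal Q),\qquad a\vr_\delta^\gamma\rightharpoonup\Ov p\ \text{ in }L^{1+\theta/\gamma}(\mathcal Q),\qquad \|\delta\vr_\delta^\Gamma\|_1\to0 .
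\end{gather*}
Conditions \eqref{sym} and \eqref{mass} pass to the limit. By lower semicontinuity, so do the bounds in \eqref{bounds}, and $\vr$, $\vm$ are weakly continuous in the spaces of Definition \ref{D1}.

The time shift, acting on $\mathbf U$ and $W$ through their increments, is continuous on the path space. Hence the law of $[\vr,\vm,\mathbf U,W]$ is shift invariant. The space in Definition \ref{D2} is mapped continuously and injectively into a Polish space of distributions, so its Borel sets are determined there. The limit is thus stationary.

\emph{Step 2: oscillations of the density.} Let $\Pi_{\le J}$ be the sum of the mean value and of $\Pi_0,\dots,\Pi_J$. Then $\Pi_{\le J}T_k(\vr_\delta)\to\Pi_{\le J}\Ov{T_k}$ boundedly and in measure. Also $F_\delta\rightharpoonup\Ov p-\nu\Div\vu$ weakly in $L^1(\mathcal Q)$. By \eqref{flux2}, the frequencies above $2^J$ contribute at most $C_k2^{-\alpha J}$ to $\langle F_\delta T_k(\vr_\delta)\rangle$. Letting first $\delta\to0$ and then $J\to\infty$, we obtain
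\[
\lim\big\langle a\vr_\delta^\gamma T_k(\vr_\delta)\big\rangle-\big\langle\Ov p\,\Ov{T_k}\big\rangle=\nu\lim\big\langle\Div\vu_\delta\,\big(T_k(\vr_\delta)-\Ov{T_k}\big)\big\rangle .
\]
We now argue as in \cite{F}. The left-hand side equals
\[
a\lim\big\langle(\vr_\delta^\gamma-\vr^\gamma)(T_k(\vr_\delta)-T_k(\vr))\big\rangle+\big\langle(\Ov p-a\vr^\gamma)(T_k(\vr)-\Ov{T_k})\big\rangle .
\]
The second term is nonnegative, by convexity of $p$ and concavity of $T_k$. Put $o_k=\limsup\|T_k(\vr_\delta)-T_k(\vr)\|_{\gamma+1}$. Then $\|T_k(\vr)-\Ov{T_k}\|_{\gamma+1}\le o_k$, and
\begin{equation}\label{osc}
a\,o_k^{\gamma+1}\le\nu\lim\big\langle\Div\vu_\delta\,\big(T_k(\vr_\delta)-\Ov{T_k}\big)\big\rangle\le Co_k .
\end{equation}
So $\sup_ko_k<\infty$. Furthermore,
\begin{equation}\label{tail}
\big\|\vr_\delta\mathbf 1_{\vr_\delta\ge k}\big\|_1+\|\vr-T_k(\vr)\|_1+\|\vr-\Ov{T_k}\|_1\le Ck^{1-\gamma}.
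\end{equation}

\emph{Step 3: renormalization.} Let $\Ov{h_k}$ be the weak limit in $L^2(\mathcal Q)$ of $h_k(\vr_\delta)\Div\vu_\delta$, where $h_k(z)=T_k(z)-zT_k'(z)$. Passing to the limit in \eqref{ren}, we get
\[
\partial_t\Ov{T_k}+\Div(\Ov{T_k}\vu)=\Ov{h_k}.
\]
Since $\Ov{T_k}$ is bounded, this equation can be renormalized \cite{DL}. Hence $b(\Ov{T_k})$ satisfies \eqref{ren} up to the error $b'(\Ov{T_k})\Ov{h_k}$. The error is supported in $S=\{\Ov{T_k}\le z_b\}$, where $b'=0$ on $[z_b,\infty)$.

We have $0\le h_k(z)\le T_k(z)\mathbf 1_{z\ge k}$. Therefore
\[
\|h_k(\vr_\delta)\|_1\le Ck^{1-\gamma},\qquad \limsup\|\mathbf 1_Sh_k(\vr_\delta)\|_{\gamma+1}\le2o_k+Cz_b .
\]
As $\gamma+1>2$, interpolation shows that $\limsup\|\mathbf 1_Sh_k(\vr_\delta)\|_2\to0$ as $k\to\infty$. So the error tends to zero in $L^1(\mathcal Q)$. By \eqref{tail}, the limit $[\vr,\vu]$ satisfies \eqref{ren}.

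\emph{Step 4: strong convergence of the density.} Every stationary pair satisfying \eqref{mass}, \eqref{ren} and our bounds obeys
\begin{equation}\label{zero}
\langle T_k(\vr)\Div\vu\rangle=0 .
\end{equation}
Indeed, let $\ep>0$ and $b(z)=z\int_0^z(T_k(y)-\ep)_+y^{-2}\D y$. This is an admissible function plus a linear one, and $zb'-b=(T_k-\ep)_+$. Integrate \eqref{ren} over $\T$ and take expectations. The quantity $\E\int b(\vr)\D x$ is constant in time, and \eqref{zero} follows as $\ep\to0$.

We use \eqref{zero} for both $[\vr_\delta,\vu_\delta]$ and $[\vr,\vu]$. Then \eqref{osc} becomes
\[
a\,o_k^{\gamma+1}\le\nu\big\langle\Div\vu\,\big(T_k(\vr)-\Ov{T_k}\big)\big\rangle\le C\|T_k(\vr)-\Ov{T_k}\|_2 .
\]
The right-hand side tends to zero, by \eqref{tail} and the bound in $L^{\gamma+1}$. Thus $o_k\to0$. By \eqref{tail} again, $\vr_\delta\to\vr$ in $L^1(\mathcal Q)$. Consequently $p_\delta(\vr_\delta)\to p(\vr)$ and $P_\delta(\vr_\delta)\to P(\vr)$ in $L^1(\mathcal Q)$.

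\emph{Step 5: the convective term.} Now $\sqrt{\vr_\delta}\to\sqrt\vr$ in $L^2(\mathcal Q)$. It follows that $\sqrt{\vr_\delta}\,\vu_\delta\rightharpoonup\sqrt\vr\,\vu$ in $L^2(\mathcal Q)$ and that $\vm=\vr\vu$. By Proposition \ref{mom},
\[
\big|\langle\vm_\delta\cdot(\vu_\delta-\Pi_{\le J}\vu_\delta)\rangle\big|\le C2^{-(1-s)J},
\]
while $\Pi_{\le J}\vm_\delta\to\Pi_{\le J}\vm$ in $L^2(\mathcal Q)$. Hence
\[
\lim\langle\vr_\delta|\vu_\delta|^2\rangle=\E\int_0^T(\vm,\vu)\D t,
\]
where $(\cdot,\cdot)$ is the duality between $W^{-1,2}$ and $W^{1,2}$.

To identify this pairing we truncate, as in \cite{LZ}. The fields $\vu^k=\vu\min\{1,k/|\vu|\}$ are bounded and converge to $\vu$ in $W^{1,2}$. Mollifying $\vu^k$, we see that
\[
(\vm,\vu^k)=\int_{\T}\vm\cdot\vu^k\D x\le\int_{\T}\vr|\vu|^2\D x .
\]
Thus $\lim\langle\vr_\delta|\vu_\delta|^2\rangle\le\langle\vr|\vu|^2\rangle$, and $\sqrt{\vr_\delta}\,\vu_\delta\to\sqrt\vr\,\vu$ strongly in $L^2(\mathcal Q)$. In particular, $\vm_\delta\to\vm$ and $\vr_\delta\vu_\delta\otimes\vu_\delta\to\vr\vu\otimes\vu$ in $L^1(\mathcal Q)$.

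\emph{Step 6: the stochastic integrals.} Let $(\mathfrak F_t)$ be the usual augmentation of the filtration generated by $[\vr,\vm,W]$. Independence of the increments of $W_\delta$ from the past is preserved in the limit, so $W$ is an $(\mathfrak F_t)$-Wiener process.

By Steps 4 and 5, $\vg_k^\delta(x,\vr_\delta,\vm_\delta)\to\vg_k(x,\vr,\vm)$ boundedly and in measure. In view of \eqref{noise} and the moment bounds, the sequences
\[
\Big(\int_{\T}\vr_\delta\vg_k^\delta\cdot\boldsymbol\varphi\D x\Big)_k,\qquad \Big(\int_{\T}\vm_\delta\cdot\vg_k^\delta\D x\Big)_k
\]
converge in $L^2(\Omega\times(0,T);\ell^2)$ to the corresponding expressions for $[\vr,\vm]$, for every smooth $\boldsymbol\varphi$. If the Wiener processes converge in probability in $C([0,T];\mathfrak U_0)$ and the adapted integrands converge in probability in $L^2(0,T;\ell^2)$, then the It\^o integrals converge in probability in $L^2(0,T)$; see \cite[Lemma 2.1]{DGT}.

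We may therefore pass to the limit in every term of \eqref{i1} and \eqref{i2}. The resulting identities hold for a.e.\ $t$, and by continuity for all $t$. In \eqref{EI}, every term converges except the dissipation, which is weakly lower semicontinuous. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{Auxiliary results}

The lemma below smooths an optimal transport potential by a logarithmic Laplace transform. The fact that such transforms have slowly varying Hessians is known as self-concordance; see Bubeck and Eldan \cite{BE}. We write $B_R$ for the closed ball of radius $R$ about the origin of $\R^3$.

\begin{Lemma}\label{geo}
There are absolute constants $c_*\in(0,1)$, $C_0\ge1$ and $C$ with the following property. Let $\kappa\in(0,1]$, and let $\mathfrak m$ be a measure on $B_2$ of mass $|B_R|$, where $R\ge0$. Then there are a smooth convex function $\psi$ on $\R^3$ and finitely many points $y_j\in B_1$ such that, with
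\[
K_j=\I+\nabla^2\psi(y_j),\qquad E_j=\{y:K_j(y-y_j)\cdot(y-y_j)\le c_*\kappa\},
\]
we have:
\begin{itemize}
\item[(i)] $|\nabla\psi|\le R$ and $\nabla^2\psi\le R^2\kappa^{-1}\I$;
\item[(ii)] $B_1\subset\bigcup_jE_j$, $\ 2E_j\subset B_{3/2}$, $\ \sum_j\mathbf 1_{2E_j}\le C$, and $K_j\le2(\I+\nabla^2\psi)$ on $2E_j$;
\item[(iii)] $\mathfrak m(2E_j)\le C_0\big((c_*\kappa)^3\det K_j\big)^{1/2}$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $R=0$, take $\psi=0$ and use only the covering argument below. Let $R>0$. By Brenier's theorem \cite{B}, there is a convex function $\varphi$ whose gradient pushes the Lebesgue measure on $B_R$ forward to $\mathfrak m$. Define
\[
\psi(y)=\kappa\log\int_{B_R}e^{(\xi\cdot y-\varphi(\xi))/\kappa}\D\xi .
\]
Let $\mathsf P_y$ be the probability measure on $B_R$ with density proportional to the integrand. It is log-concave. Its mean is $\nabla\psi(y)$, its covariance is $\kappa\nabla^2\psi(y)$, and its tensor of third central moments is $\kappa^2\nabla^3\psi(y)$. This gives (i).

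Every log-concave probability density on $\R^3$ with mean zero and identity covariance is bounded by $Ce^{-c|\xi|}$, with absolute constants \cite[Theorem 2(a)]{KS}. Its third moments are therefore bounded. Half of its mass lies in $B_{\sqrt6}$, so its maximum is at least an absolute constant, and every maximum point lies in $B_C$.

Put $K(y)=\I+\nabla^2\psi(y)$ and $|v|_y^2=K(y)v\cdot v$. After an affine change of variables, the two facts above give
\begin{gather}
|\nabla^3\psi(y)[v,v,w]|\le C\kappa^{-1/2}|v|_y^2|w|_y,\label{a1}\\
\xi-\nabla\psi(y)\in\sqrt\kappa\,K(y)^{1/2}B_C\quad\text{if $\xi$ maximizes the density of }\mathsf P_y .\label{a2}
\end{gather}
Integrate \eqref{a1} along a segment, for as long as the comparison below holds. We find an absolute constant $c_1\le\frac12$ such that
\begin{equation}\label{a3}
|z-y|_y\le c_1\sqrt\kappa\quad\Longrightarrow\quad\tfrac12K(y)\le K(z)\le2K(y).
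\end{equation}

Let $c_*=c_1^2/4$ and $E(y)=\{z:|z-y|_y^2\le c_*\kappa\}$. Choose a maximal family of points $y_j\in B_1$ for which the sets $\frac14E(y_j)$ are disjoint. It is finite by (i). If $y\in B_1$, then $\frac14E(y)$ meets some $\frac14E_j$. By \eqref{a3}, $K_j\le4K(y)$, and hence $y\in\frac34E_j$. If several of the sets $2E_j$ contain a point $z$, then their matrices $K_j$ are comparable to $K(z)$. The corresponding disjoint sets $\frac14E_j$ then have volume comparable to that of $E(z)$ and lie in $CE(z)$, so their number is bounded. The remaining claims in (ii) follow from $K_j\ge\I$ and \eqref{a3}.

Finally, suppose that $\xi\in B_R$ and $\nabla\varphi(\xi)=y\in2E_j$. Then $\xi$ maximizes the density of $\mathsf P_y$. Since $0\le\nabla^2\psi\le2K_j$ on $2E_j$, we have $\nabla\psi(y)-\nabla\psi(y_j)\in\sqrt\kappa\,K_j^{1/2}B_C$. By \eqref{a2} and \eqref{a3},
\[
\xi\in\nabla\psi(y_j)+\sqrt\kappa\,K_j^{1/2}B_C .
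\]
The volume of this ellipsoid bounds $\mathfrak m(2E_j)$, which proves (iii).
\end{proof}

\end{document}
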